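# A determinant proof that the Galois theory of $G$-spectra is algebraic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Naumann, Pol and Ramzi proved that, for a finite group $G$, the Galois groupoid of genuine $G$-spectra is the étale fundamental groupoid of the Burnside ring. Their proof uses categorical fracture squares and the Segal conjecture. We give a short direct proof using determinants, the double coset formula, and the congruence $|S|\equiv |S^{C_p}| \pmod p$ for a finite $C_p$-set $S$. The argument also extends the theorem to compact Lie groups.

## 1. Introduction

Let $G$ be a finite group and $\mathcal F$ a possibly empty family of subgroups, closed under conjugation and passage to subgroups. Let $\mathrm{Sp}_G/\mathcal F$ be the localization of genuine $G$-spectra that kills $G/H_+$ for $H\in\mathcal F$. Let $A(G)/\mathcal F$ be the quotient of the Burnside ring by the classes of these orbits.

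**Theorem A** (Naumann–Pol–Ramzi [NPR2, §4]). *The comparison map*
$$\pi_{\le1}(\mathrm{Sp}_G/\mathcal F)\longrightarrow\pi_{\le1}^{\text{ét}}(A(G)/\mathcal F)$$
*is an equivalence. In particular, $\pi_{\le1}(\mathrm{Sp}_G)\simeq\pi_{\le1}^{\text{ét}}(A(G))$.*

**Previous work.** The case of the trivial group is due to Rognes [R] and Mathew [M]. The case of $p$-groups is in [NPR1]. To our knowledge, the only previous proof for all finite groups is that of [NPR2]. It compares two pushouts of profinite groupoids at each stage of an induction over families. Its inputs include:

- pullback squares of symmetric monoidal $\infty$-categories involving Tate categories;
- the Segal conjecture and the derived defect base of the Borel sphere;
- the description of finite covers by their tensor-triangular degree;
- patching of modules over connective ring spectra;
- Mathew's algebraicity theorem for connective ring spectra, and Minkowski's theorem.

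**What is new.** We prove Theorem A without any of these inputs, and without assuming the case of the trivial group. The main step is a statement that does not involve algebras. We write $\mathbb 1$ for the unit, $\mathbb S$ for the nonequivariant sphere, $\Phi^H$ for geometric fixed points, and $Y^n$ for the sum of $n$ copies of $Y$.

**Theorem B.** *Let $X\in\mathrm{Sp}_G/\mathcal F$ be dualizable. Suppose there is an $n$ such that $\Phi^HX\simeq\mathbb S^n$ as spectra for all $H\notin\mathcal F$. Then $X$ is a retract of a finite sum of copies of $\mathbb 1$.*

For $n=1$ and $\mathcal F=\emptyset$, this is part of the description of the equivariant Picard group by tom Dieck–Petrie [tDP] and Fausk–Lewis–May [FLM]. We borrow their idea of studying maps through their degrees on fixed points, and replace degrees by determinants.

Section 2 recalls standard facts, and Sections 3 and 4 prove Theorems B and A. Section 5, which is not needed for finite groups, gives the extension to compact Lie groups. That extension appears to be new.

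## 2. Standard facts

Put $\mathcal C=\mathrm{Sp}_G/\mathcal F$. This is the full subcategory of $G$-spectra $Y$ with $\Phi^HY=0$ for $H\in\mathcal F$. Its unit is $\mathbb 1=\widetilde{E\mathcal F}$, and $\mathrm{map}(\mathbb 1,Y)=Y^G$ for $Y\in\mathcal C$. Put $\Lambda=\mathrm{End}(\mathbb 1)$ and $R=\pi_0\Lambda$.

### Equivariant homotopy theory

References are [LMS] and [S, Chapter 3]. The functors $\Phi^H\colon\mathcal C\to\mathrm{Sp}$, for $H\notin\mathcal F$, are exact and symmetric monoidal, and together they detect equivalences. Write
$$\phi_H\colon\pi_0^GY\to\pi_0\Phi^HY$$
for the map induced by $\Phi^H$.

By the Segal–tom Dieck splitting, $R=A(G)/\mathcal F$. The ring homomorphism $\phi_H\colon R\to\mathbb Z$ sends a finite $G$-set $S$ to $|S^H|$. If $H\triangleleft K$ has prime index $p$, counting the orbits of $K/H$ on $S^H$ gives the classical congruence
$$\phi_H(r)\equiv\phi_K(r)\pmod p\qquad(r\in R).\tag{1}$$

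For a $G$-spectrum $Y$ and a subgroup $H$, put $Y'=\widetilde{E\mathcal G}\otimes Y$, where $\mathcal G$ is the family of subgroups containing no conjugate of $H$. Then
$$\pi_0^HY'=\pi_0\Phi^HY,\qquad \pi_0^LY'=0\quad\text{for }L<H.$$
The Weyl group $W=N_G(H)/H$ therefore acts on $\pi_0\Phi^HY$. It fixes the image of $\phi_H$ pointwise, because $\phi_H$ factors through $\mathrm{res}^G_H\colon\pi_0^GY'\to\pi_0^HY'$.

**Lemma 1.** *Suppose all geometric fixed points of $Y$ are connective. Then $\sum_{w\in W}wy$ lies in the image of $\phi_H$ for every $y\in\pi_0\Phi^HY$.*

*Proof.* Consider the isotropy separation sequence
$$(E\mathcal P_+\otimes Y)^H\to Y^H\to\Phi^HY,$$
where $\mathcal P$ is the family of proper subgroups of $H$. The first term is built from cells $\Sigma^kY^L$ with $k\ge0$ and $L<H$. By induction on $H$, all three terms are connective. Hence $y$ lifts to some $\tilde y\in\pi_0^HY$. The double coset formula for $Y'$ gives
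$$\phi_H(\mathrm{tr}_H^G\,\tilde y)=\mathrm{res}^G_H\mathrm{tr}_H^G\,y=\sum_{w\in W}wy,$$
since the other terms factor through $\pi_0^LY'=0$ with $L<H$. ∎

### Galois theory

We recall Mathew's definitions [M]. A commutative algebra $U$ in $\mathcal C$ is *descendable* if it generates $\mathcal C$ as a thick tensor ideal. In that case
$$\mathcal C\simeq\mathrm{Tot}\,\mathrm{Mod}_{\mathcal C}(U^{\otimes\bullet+1})$$
by [M, Proposition 3.22]. In particular, $\mathbb 1\simeq\mathrm{Tot}\,U^{\otimes\bullet+1}$, and base change to $U$ detects equivalences and dualizability.

A commutative algebra $T$ is a *finite cover* if there are a descendable $U$, idempotents $e_1,\dots,e_n\in\pi_0^GU$, and an equivalence of $U$-algebras
$$T\otimes U\simeq\prod_{i=1}^nU[e_i^{-1}].\tag{2}$$
The profinite groupoid $\pi_{\le1}(\mathcal C)$ classifies finite covers.

Every finite étale $R$-algebra $B$ lifts uniquely to a commutative $\Lambda$-algebra $\Lambda_B$ with $\pi_*\Lambda_B=B\otimes_R\pi_*\Lambda$ [L, §7.5]. The functor
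$$B\longmapsto\mathbb 1\otimes_\Lambda\Lambda_B\tag{3}$$
embeds finite étale $R$-algebras fully faithfully in finite covers [M, Proposition 6.10]. The comparison map of Theorem A is, by definition, the map classifying this functor. So Theorem A asserts exactly that (3) is essentially surjective.

## 3. Proof of Theorem B

In this section, subgroups are understood to lie outside $\mathcal F$. This condition passes to larger subgroups. If $n=0$ then $X=0$, so assume $n\ge1$. Fix equivalences $\Phi^HX\simeq\mathbb S^n$. They also give $\Phi^H(X^\vee)\simeq\mathbb S^n$ for the dual of $X$, so Lemma 1 applies to both $X$ and $X^\vee$.

Consider pairs of maps
$$\mathbb 1^n\xrightarrow{\ f\ }X\xrightarrow{\ g\ }\mathbb 1^n.$$
Thus $f$ consists of $n$ elements of $\pi_0^GX$, and $g$ consists of $n$ elements of $\pi_0^GX^\vee$. Their images under $\phi_H$ are the columns of the square integer matrix $\Phi^Hf$ and the rows of the square integer matrix $\Phi^Hg$. The composite $gf$ is a square matrix over $R$, and
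$$\phi_H(\det(gf))=\det(\Phi^Hg)\det(\Phi^Hf).\tag{4}$$
Let $D\subseteq R$ be the ideal generated by all the determinants $\det(gf)$.

**Step 1: the ideal $\phi_H(D)$ equals $\mathbb Z$ for every $H$.** Use descending induction on $H$, and let $W=N_G(H)/H$.

(a) *If a prime $p$ divides $|W|$, then $\phi_H(D)\not\subseteq p\mathbb Z$.* Choose a subgroup $K/H\le W$ of order $p$. By induction, some $d\in D$ has $\phi_K(d)=1$. By (1), $\phi_H(d)\equiv1\pmod p$.

(b) *The group $W$ acts trivially on $\pi_0\Phi^HX$ and on $\pi_0\Phi^HX^\vee$.* This is clear if $W=1$. Otherwise $\phi_H(D)\ne0$ by (a). By (4), there is then a pair $f,g$ with $\Phi^Hf$ and $\Phi^Hg$ nonsingular. So in each of the two lattices the image of $\phi_H$ has finite index. Since $W$ fixes this image pointwise, it fixes the whole lattice.

(c) *We have $|W|^{2n}\in\phi_H(D)$.* By (b) and Lemma 1, in each lattice the image of $\phi_H$ contains $|W|$ times every element. We can therefore choose $f,g$ with $\Phi^Hf=\Phi^Hg=|W|\cdot I_n$. Now apply (4).

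By (a) and (c), $\phi_H(D)$ is not contained in $p\mathbb Z$ for any prime $p$. This completes the induction.

**Step 2: the retraction.** For each $H$, choose $d_H\in D$ with $\phi_H(d_H)=1$. Then
$$d=1-\prod_H(1-d_H)$$
lies in $D$ and satisfies $\phi_H(d)=1$ for all $H$. Write $d=\sum_{k=1}^Nr_k\det(g_kf_k)$ with $r_k\in R$. Using adjugate matrices, define
$$u=\sum_{k=1}^Nr_k\,f_k\circ\mathrm{adj}(g_kf_k)\circ g_k\colon X\to X.$$
This map factors through $\mathbb 1^{nN}$. For $n\times n$ matrices $P$ and $Q$,
$$P\,\mathrm{adj}(QP)\,Q=P\,\mathrm{adj}(P)\,\mathrm{adj}(Q)\,Q=\det(QP)\,I_n.$$
Hence $\Phi^Hu=\phi_H(d)I_n=I_n$ for every $H$. So $u$ is an equivalence, and $X$ is a retract of $\mathbb 1^{nN}$. ∎

## 4. Proof of Theorem A

Let $T$ be a finite cover, with $U$ and $e_1,\dots,e_n$ as in (2). Then $T$ is dualizable, and its trace form
$$T\otimes T\xrightarrow{\ \mathrm{mult}\ }T\xrightarrow{\ \mathrm{trace}\ }\mathbb 1$$
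is perfect, meaning that the adjoint map $T\to T^\vee$ is an equivalence. Both claims can be checked after base change to $U$, where they are clear from (2). Both properties are preserved by symmetric monoidal functors.

**Step 1: for $H\notin\mathcal F$, the spectrum $\Phi^HT$ is a finite sum of copies of $\mathbb S$.** This is a variant of Rognes's argument for the sphere [R, §10.3].

For a prime $p$, the homology $H_*(\Phi^HT;\mathbb F_p)$ is a finite-dimensional graded-commutative algebra with perfect trace form. A homogeneous element $v$ of nonzero degree is nilpotent. So is $vv'$ for every $v'$ of the opposite degree, and hence $vv'$ has trace zero. Perfectness forces $v=0$.

The spectrum $\Phi^HT$ is dualizable, hence finite, and we have shown that its mod $p$ homology lies in degree $0$ for all $p$. Its integral homology is therefore free and lies in degree $0$. The Hurewicz and Whitehead theorems give the claim.

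**Step 2: $T$ is a retract of a finite sum of copies of $\mathbb 1$.** We add a summand to make the rank constant, and then apply Theorem B.

Write $U=\prod_{j=0}^nU_j$, where $U_j$ is the factor on which exactly $j$ of the $e_i$ equal $1$. Then $T\otimes U_j$ is a free $U_j$-module of rank $j$. For $j\ne k$, the commutative ring $\pi_0^G(U_j\otimes U_k)$ thus has isomorphic free modules of ranks $j$ and $k$. It follows that $U_j\otimes U_k=0$. Consequently
$$\mathbb 1\simeq\mathrm{Tot}\,U^{\otimes\bullet+1}\simeq\prod_j\mathbb 1_j,\qquad\text{where }\mathbb 1_j=\mathrm{Tot}\,U_j^{\otimes\bullet+1}.$$
The unit map of $U$ is the product of the maps $\mathbb 1_j\to U_j$, so $\mathbb 1_j\otimes U\simeq U_j$. Hence the dualizable object
$$X=T\oplus\bigoplus_{j=0}^n(\mathbb 1_j)^{n-j}$$
satisfies $X\otimes U\simeq U^n$ as a $U$-module.

Let $H\notin\mathcal F$. Each $\Phi^H\mathbb 1_j$ is $0$ or $\mathbb S$, so Step 1 gives $\Phi^HX\simeq\mathbb S^m$ for some $m$. Then $(\Phi^HU)^m\simeq(\Phi^HU)^n$ as $\Phi^HU$-modules. The kernel of $\Phi^H$ is a proper thick tensor ideal, so $\Phi^HU\ne0$. Thus $m=n$, and Theorem B applies to $X$. The claim follows because $T$ is a summand of $X$.

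**Step 3: $T$ lies in the essential image of (3).** For $P,Y\in\mathcal C$, consider the natural maps
$$\pi_0^GP\otimes_R\pi_*^GY\to\pi_*^G(P\otimes Y),\qquad\mathbb 1\otimes_\Lambda P^G\to P.\tag{5}$$
Both are invertible for $P=\mathbb 1$. They are therefore invertible for every retract $P$ of a finite sum of copies of $\mathbb 1$, including $P=T$.

By the first map in (5), $\pi_0^G$ is a symmetric monoidal functor from such retracts to finitely generated projective $R$-modules. So $B=\pi_0^GT$ is a finite projective $R$-algebra with perfect trace form. By the discriminant criterion [St, Tag 0BJF], it is finite étale.

Taking $P=T$ and $Y=\mathbb 1$ gives $\pi_*T^G=B\otimes_R\pi_*\Lambda$, so the commutative $\Lambda$-algebra $T^G$ is $\Lambda_B$. The second map in (5) is the counit of an adjunction whose left adjoint is symmetric monoidal. For $P=T$ it is thus an equivalence of commutative algebras
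$$\mathbb 1\otimes_\Lambda\Lambda_B\simeq T.$$
Hence (3) is essentially surjective, with inverse $T\mapsto\pi_0^GT$. This proves Theorem A. ∎

## 5. Compact Lie groups

**Theorem C.** *Let $G$ be a compact Lie group and let $A(G)=\pi_0^G\mathbb 1$ be tom Dieck's Burnside ring. Then Theorem B holds in $\mathrm{Sp}_G$, with $H$ ranging over all closed subgroups, and the comparison map $\pi_{\le1}(\mathrm{Sp}_G)\to\pi_{\le1}^{\text{ét}}(A(G))$ is an equivalence.*

*Proof.* We use three classical facts ([tD, §§5.5–5.6], [LMS, Chapter V]).

- The ring $A(G)$ is additively generated by classes $[G/L]$, and $\phi_H[G/L]$ is the Euler characteristic of $(G/L)^H$. In particular, (1) holds.
- The space of closed subgroups of $G$ is compact in the Hausdorff metric.
- For $r\in A(G)$, the function $H\mapsto\phi_H(r)$ is locally constant on this space.

Geometric fixed points still detect equivalences, and Section 4 does not otherwise use the finiteness of $G$. So only Lemma 1 and Section 3 need changes.

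*Lemma 1 holds whenever $W$ is finite.* Closed subgroups satisfy the descending chain condition, so we can prove the connectivity statement by induction on $H$, for all $H$-spectra with connective geometric fixed points. By the Wirthmüller isomorphism, the cells are now $\Sigma^k(S^V\otimes Y)^L$, where $V$ is the tangent representation of $H/L$ at the identity coset. They are connective by the inductive hypothesis for the $L$-spectrum $S^V\otimes Y$. Since $(G/H)^H=W$ is finite, the double coset formula ([LMS, IV.6], [S, §3.4]) again gives $\mathrm{res}^G_H\mathrm{tr}_H^G=\sum_{w\in W}w$ modulo transfers from proper subgroups of $H$.

*Step 1 of Section 3.* The set of $H$ with $\phi_H(D)\ne\mathbb Z$ is closed, because its complement is the union of the open sets
$$O_d=\{H:\phi_H(d)=1\},\qquad d\in D.$$
A chain of closed subgroups converges to the closure of its union. So if this closed set is nonempty, Zorn's lemma gives it a maximal element $H$. If the Weyl group $W$ of $H$ is finite, (a)–(c) give $\phi_H(D)=\mathbb Z$, a contradiction. If $W$ is infinite, it contains a circle and hence a subgroup of every prime order. The argument of (a) then applies to every prime and gives the same contradiction.

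*Step 2 of Section 3.* By compactness, finitely many sets $O_{d_1},\dots,O_{d_s}$ cover the space of closed subgroups. Put $d=1-\prod_i(1-d_i)$ and continue as before. ∎
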